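\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\def\supp{{\rm supp}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cL{\mathcal{L}}
\def\cA{\mathcal{A}}

\begin{document}

\title{Limits of functions on groups by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Szegedy's theorem that densities of linear configurations of true complexity at most $1$ are continuous in his metric for bounded functions on compact abelian groups. The proof truncates the values of a partial Fourier sum and uses only Parseval's identity and the Weierstrass approximation theorem. We also give elementary proofs of the compactness of the limit space and of the existence of exact minimizers.
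\end{abstract}

\section{Introduction}

The usefulness of dense graph limits \cite{LSz} in extremal problems comes from two facts: the limit objects form a compact space, and subgraph densities are continuous on this space. Together they turn an asymptotic optimum over large graphs into an optimum that is attained.

Szegedy \cite{Sz} established the corresponding facts in additive combinatorics. He defined a distance $d$ between functions that may live on different compact abelian groups. Two functions are close if their large Fourier coefficients can be matched in a way that nearly preserves the values and exactly preserves the short relations between the characters. The role of subgraph densities is played by the densities $t(\cL,f)$ of systems $\cL$ of linear forms. The main theorem of \cite{Sz} is the following (it is stated in full as theorem \ref{cont}).

\medskip

\noindent{\bf Theorem:}~~{\it For uniformly bounded functions, convergence in $d$ implies convergence of the density of every linear configuration of true complexity at most $1$.}

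\medskip

Its principal application concerns the least value $\rho(\delta,p,\cL)$ of $t(\cL,1_X)$ over the sets $X\subseteq\Z_p$ with $|X|\geq\delta p$. Write $\rho(\delta,\cL)$ for the lower limit of these numbers along the primes.

\begin{theorem}[Szegedy]\label{minim}
Suppose that $\cL$ has true complexity at most $1$ in the class of groups $\Z_p$ of sufficiently large prime order, and let $0\leq\delta\leq 1$. Consider all compact abelian groups $A$ with torsion-free dual and all measurable $f:A\to[0,1]$ with mean $\delta$. Among these functions $t(\cL,f)$ attains a smallest value, and this value is $\rho(\delta,\cL)$.
\end{theorem}

The only earlier proof of the continuity theorem that we know is the one in \cite{Sz} (see \cite{T} for a related treatment of the limit objects). It takes place on an ultraproduct of compact groups, equipped with a $\sigma$-topology and an ultralimit measure. The characters of the ultraproduct are determined by a rigidity lemma for approximate characters. The $\sigma$-algebra they generate is then characterized by the $U_2$ seminorm, functions measurable in it are shown to factor through compact groups, and the resulting function is identified with the limit in $d$.

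The proof given here needs none of these steps, and no regularity lemma, Bohr set or smoothing kernel takes their place. Suppose that $f_n\to f$. We take a partial Fourier sum $P$ of $f$ and copy it to a trigonometric polynomial $P_n$ on the group of $f_n$. The functions $f-P$ and $f_n-P_n$ have small Fourier coefficients. The obstacle is that true complexity speaks only about bounded functions, while the supremum of $|P|$ may grow as the approximation improves. So we truncate the values of $P$ and $P_n$. This hardly changes $P$ in $L^2$, because $P$ is close to the bounded function $f$. By the method of moments it hardly changes $P_n$ either, and the two truncations have asymptotically equal densities. The complete proof consists of lemma \ref{modulus}, lemma \ref{copy} and the first argument in chapter \ref{proofs}.

The closest earlier work is the transference method of Croot \cite{C}, developed by Sisask \cite{S} and by Candela and Sisask \cite[Section 3]{CS1}. There a function is first regularized, then its Fourier coefficients are moved along a Freiman isomorphism, and finally its range is corrected. The account in \cite{CS1} treats single equations, and it is noted in \cite{CSz} that the method extends to systems of complexity $1$ on $\Z_p$ and the circle. We take from this work the idea of copying a polynomial and correcting its range. Polynomial approximation of a truncation is also a known device. It is explained by Gowers \cite{G}, and the Weierstrass theorem is used in a similar spirit by Green and Tao \cite{GT}. Our observation is that a single truncation, controlled through the limit function, is enough under the bare hypothesis of true complexity and for an arbitrary class of groups.

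To make the application self-contained we prove all of theorems 1--4 of \cite{Sz}, keeping the numbering of its arXiv version.

\section{Convergence of functions on compact abelian groups}

As in \cite{Sz}, compact abelian groups are second countable and functions are Borel measurable. Expectations and $L^q$ norms on such a group $A$ refer to the Haar probability measure. We write the dual group $\hat A$ multiplicatively. For $f\in L^2(A)$ we put $\hat f(\chi)=\E(f\overline{\chi})$, so that $\|\hat f\|_\infty\leq\|f\|_2$. By Parseval's identity the set $\supp_\epsilon(\hat f)=\{\chi:|\hat f(\chi)|>\epsilon\}$ has at most $\|f\|_2^2/\epsilon^2$ elements.

\begin{definition}[\cite{Sz}]
Let $f\in L^2(A)$ and $g\in L^2(B)$. A bijection $\phi$ from a set $D\subseteq\hat A$ to a set $D'\subseteq\hat B$ is an {\bf $\epsilon$-isomorphism} from $\hat f$ to $\hat g$ if
\begin{enumerate}
\item $\supp_\epsilon(\hat f)\subseteq D$ and $\supp_\epsilon(\hat g)\subseteq D'$;
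\item $|\hat f(\chi)-\hat g(\phi(\chi))|\leq\epsilon$ for all $\chi\in D$;
\item $\prod_{i=1}^l\chi_i^{\alpha_i}=1$ is equivalent to $\prod_{i=1}^l\phi(\chi_i)^{\alpha_i}=1$ whenever $l\leq\lceil 1/\epsilon\rceil$, $\chi_i\in D$ and $\alpha_i=\pm1$.
\end{enumerate}
The distance $d(f,g)$ is the infimum of the numbers $\epsilon>0$ that admit such a map.
\end{definition}

It is shown in \cite{Sz} that $d$ becomes a metric when functions at distance $0$ are identified. We will work with sequences throughout and use only the definition: $f_n\to f$ means that there are $\epsilon_n$-isomorphisms from $\hat f$ to $\hat f_n$ with $\epsilon_n\to0$. The next two theorems describe the values of a limit.

\begin{theorem}[Szegedy]\label{comp}
Let $K\subseteq\C$ be compact and convex. Every sequence of functions $f_n:A_n\to K$ on compact abelian groups has a subsequence that converges in $d$ to a function $f:A\to K$ on a compact abelian group.
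\end{theorem}

\begin{theorem}[Szegedy]\label{tight}
If $f_n\to f$ in $d$ and $\|f_n\|_2\to\|f\|_2$, then $f_n$ converges to $f$ in distribution.
\end{theorem}

\section{Densities and true complexity}\label{dens}

A linear configuration $\cL$ is a system of forms $L_i(x)=\sum_{j=1}^r\lambda_{ij}x_j$, $1\leq i\leq k$, with integer coefficients. For bounded functions $g_1,\dots,g_k$ on $A$ let
$$t(\cL;g_1,\dots,g_k)=\E_{x\in A^r}\prod_{i=1}^k g_i(L_i(x)),\qquad t(\cL,g)=t(\cL;g,\dots,g).$$
The second Gowers norm is given by
$$\|g\|_{U_2}^4=\E_{x,y,z\in A}~g(x)\overline{g(x+y)}\,\overline{g(x+z)}g(x+y+z)=\sum_{\chi\in\hat A}|\hat g(\chi)|^4.$$
The following notion is due to Gowers and Wolf \cite{GW}. We use the version in \cite{Sz}.

\begin{definition}\label{true}
A configuration $\cL$ has {\bf true complexity at most $1$} in a class $\cA$ of compact abelian groups if for each $\epsilon>0$ there is $\delta>0$ such that $|t(\cL;g_1,\dots,g_k)|\leq\epsilon$ whenever the $g_i$ are functions on a group in $\cA$, all of them satisfy $|g_i|\leq1$, and at least one satisfies $\|g_i\|_{U_2}\leq\delta$.
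\end{definition}

We can now state the main theorem.

\begin{theorem}[Szegedy]\label{cont}
Suppose that $\cL$ has true complexity at most $1$ in $\cA$, and let $a>0$. Let $f_n:A_n\to\C$ and $f:A\to\C$ be functions on groups in $\cA$ with $|f_n|\leq a$ and $|f|\leq a$. If $f_n\to f$ in $d$, then $t(\cL,f_n)\to t(\cL,f)$.
\end{theorem}

We will use the hypothesis in the following form. Let $\Delta(\eta)$ be the supremum of $|t(\cL,u)-t(\cL,v)|$ over all pairs of functions $u,v$ on a common group in $\cA$ with $|u|,|v|\leq a$ and $\|\hat u-\hat v\|_\infty\leq\eta$.

\begin{lemma}\label{modulus}
If $\cL$ has true complexity at most $1$ in $\cA$, then $\Delta(\eta)\to0$ as $\eta\to0$.
\end{lemma}

\begin{proof}
The function $w=(u-v)/(2a)$ satisfies $|w|\leq1$ and $\|w\|_{U_2}^4\leq\|\hat w\|_\infty^2\|w\|_2^2\leq\eta^2/(4a^2)$. Apply definition \ref{true} to each term of the telescoping sum
\begin{equation}\label{tele}
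t(\cL,u)-t(\cL,v)=2a^k\sum_{i=1}^k t(\cL;\underbrace{u/a,\dots,u/a}_{i-1},w,v/a,\dots,v/a).\qedhere
\end{equation}
\end{proof}

\section{Copies of trigonometric polynomials}

Let $P=\sum_{\chi\in S}c_\chi\chi$, where $S\subseteq\hat A$ is finite, and let $\phi_n:S\to\hat A_n$ be maps defined for all large $n$. For $m\in\Z^S$ put
$$\psi(m)=\prod_{\chi\in S}\chi^{m(\chi)},\qquad\psi_n(m)=\prod_{\chi\in S}\phi_n(\chi)^{m(\chi)}.$$

\begin{definition}
The polynomials $P_n=\sum_{\chi\in S}c_\chi\phi_n(\chi)$ are {\bf copies} of $P$ if for each fixed $m\in\Z^S$ the equations $\psi_n(m)=1$ and $\psi(m)=1$ are equivalent for all large $n$.
\end{definition}

The next lemma is an instance of the classical method of moments. It requires no assumption on the configuration or on the groups.

\begin{lemma}\label{copy}
Let $P_n$ be copies of $P$ and let $F:\C\to\C$ be continuous. Then $t(\cL,F\circ P_n)\to t(\cL,F\circ P)$ for every $\cL$. In particular, for $\cL=\{x_1\}$, we have $\E(F\circ P_n)\to\E(F\circ P)$.
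\end{lemma}

\begin{proof}
All values of $P$ and $P_n$ lie in the disc $|z|\leq\sum|c_\chi|$. A uniformly small change of $F$ on this disc changes the densities by a small amount, uniformly in $n$. By the Weierstrass theorem we may therefore assume that $F$ is a polynomial in $z$ and $\overline z$. Multiplying out, we get finite sums $F\circ P=\sum_m b_m\psi(m)$ and $F\circ P_n=\sum_m b_m\psi_n(m)$ with the same coefficients $b_m$. Averaging over each variable $x_j$ separately gives
$$t(\cL,F\circ P_n)=\sum_{m_1,\dots,m_k}b_{m_1}\cdots b_{m_k}\prod_{j=1}^r\E\bigl(\psi_n(\lambda_{1j}m_1+\dots+\lambda_{kj}m_k)\bigr).$$
The same formula with $\psi$ in place of $\psi_n$ gives $t(\cL,F\circ P)$. The mean of a character is $1$ if the character is trivial and $0$ otherwise. Hence for large $n$ the two finite sums agree term by term.
\end{proof}

\section{Proofs of theorems \ref{cont}, \ref{tight}, \ref{comp}}\label{proofs}

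\begin{proof}[Proof of theorem \ref{cont}]
Let $\phi_n$ be an $\epsilon_n$-isomorphism from $\hat f$ to $\hat f_n$, where $\epsilon_n\to0$. Fix $\eta>0$. By Parseval's identity we can choose $0<\theta\leq\eta$ so small that, with $S=\supp_\theta(\hat f)$, the polynomial $P=\sum_{\chi\in S}\hat f(\chi)\chi$ satisfies $\|f-P\|_2\leq\eta$. For large $n$ the map $\phi_n$ is defined on $S$, and the polynomials $P_n=\sum_{\chi\in S}\hat f(\chi)\phi_n(\chi)$ are copies of $P$. Moreover
\begin{equation}\label{close}
\|\hat f_n-\hat P_n\|_\infty\leq\eta+\epsilon_n.
\end{equation}
Indeed, on $\phi_n(S)$ the two transforms differ by at most $\epsilon_n$. Elsewhere $\hat P_n$ vanishes, while $|\hat f_n|$ is at most $\theta+\epsilon_n$ on the rest of the image of $\phi_n$ and at most $\epsilon_n$ outside the image.

Let $\tau(z)$ be the point nearest to $z$ in the closed disc of radius $a$ about $0$. Put $u=\tau\circ P$ and $u_n=\tau\circ P_n$. Since $f$ takes its values in this disc, we have $|u-P|\leq|f-P|$ pointwise. Lemma \ref{copy}, applied to $F(z)=|\tau(z)-z|^2$, now gives
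\begin{equation}\label{trunc}
\lim_{n\to\infty}\|u_n-P_n\|_2=\|u-P\|_2\leq\eta.
\end{equation}
Thus $\|\hat f-\hat u\|_\infty\leq\|f-u\|_2\leq2\eta$, and by (\ref{close}) and (\ref{trunc}) we have $\|\hat f_n-\hat u_n\|_\infty\leq3\eta$ for large $n$. All of $f,u,f_n,u_n$ are bounded by $a$, so for large $n$
\begin{equation}\label{three}
|t(\cL,f_n)-t(\cL,f)|\leq\Delta(3\eta)+|t(\cL,u_n)-t(\cL,u)|+\Delta(2\eta).
\end{equation}
The middle term tends to $0$ by lemma \ref{copy} applied to $F=\tau$. Letting $\eta\to0$, we conclude by lemma \ref{modulus}.
\end{proof}

This finishes the proof of the main theorem. For theorem \ref{minim} we also need limits on groups outside $\cA$. Suppose that each closed subgroup $L_i(A^r)$ has index at most $N$ in $A$. For random $x\in A^r$ the element $L_i(x)$ is Haar distributed on this subgroup, so its law is at most $N$ times the Haar measure of $A$. For functions $u,v$ on $A$ bounded by $a$, identity (\ref{tele}) then yields
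\begin{equation}\label{lone}
|t(\cL,u)-t(\cL,v)|\leq kNa^{k-1}\|u-v\|_1.
\end{equation}

\begin{corollary}\label{outside}
In theorem \ref{cont} the assumption $A\in\cA$ can be replaced by the assumption that every $L_i(A^r)$ has finite index in $A$.
\end{corollary}

\begin{proof}
We used $A\in\cA$ only for the term $\Delta(2\eta)$ in (\ref{three}). By (\ref{lone}) this term can be replaced by $2kNa^{k-1}\eta$.
\end{proof}

\begin{proof}[Proof of theorem \ref{tight}]
The construction of $P$ and $P_n$ above used only that $f_n\to f$. If also $\|f_n\|_2\to\|f\|_2$, then
$$\|f_n-P_n\|_2^2=\|f_n\|_2^2-2\,{\rm Re}\sum_{\chi\in S}\hat f_n(\phi_n(\chi))\overline{\hat f(\chi)}+\|P\|_2^2$$
tends to $\|f\|_2^2-\|P\|_2^2=\|f-P\|_2^2\leq\eta^2$. For any $1$-Lipschitz function $F$ on $\C$, lemma \ref{copy} therefore gives $\limsup|\E(F\circ f_n)-\E(F\circ f)|\leq2\eta$. As $\eta$ is arbitrary, this is convergence in distribution.
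\end{proof}

\begin{proof}[Proof of theorem \ref{comp}]
We construct the limit by an abelian version of the diagonal argument in \cite{Sz}. Choose $a>0$ with $|z|\leq a$ on $K$. List the support of $\hat f_n$ as $\chi_{n,1},\chi_{n,2},\dots$ in non-increasing order of $|\hat f_n|$, continuing with the trivial character if the support is finite. Then
\begin{equation}\label{list}
\supp_\epsilon(\hat f_n)\subseteq\{\chi_{n,j}:j\leq a^2/\epsilon^2\}.
\end{equation}
Let $W$ be the free abelian group on $e_1,e_2,\dots$ and define homomorphisms $\pi_n:W\to\hat A_n$ by $\pi_n(e_j)=\chi_{n,j}$. Since $W$ is countable, we can pass to a subsequence such that for every $w\in W$ the numbers $\hat f_n(\pi_n(w))$ converge, and the equation $\pi_n(w)=1$ is either eventually true or eventually false. The elements for which it is eventually true form a subgroup $R$. Let $A$ be the compact group whose dual is $W/R$, and write $[w]$ for the character of $A$ given by $w$.

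The numbers $c([w])=\lim\hat f_n(\pi_n(w))$ are well defined. Representatives of finitely many distinct cosets eventually have distinct images under $\pi_n$, so $\sum_{\chi\in\hat A}|c(\chi)|^2\leq a^2$. Hence $c=\hat f$ for some $f\in L^2(A)$.

Given $\epsilon>0$, fix a representative $w$ of each element of the finite set $D=\supp_\epsilon(\hat f)\cup\{[e_j]:j\leq a^2/\epsilon^2\}$. For large $n$ the map $[w]\mapsto\pi_n(w)$ is injective on $D$, preserves relations of length at most $\lceil1/\epsilon\rceil$ in both directions, and changes Fourier coefficients by at most $\epsilon$. It also sends $[e_j]$ to $\chi_{n,j}$ for $j\leq a^2/\epsilon^2$, so by (\ref{list}) it is an $\epsilon$-isomorphism. Thus $f_n\to f$.

We locate the values of $f$ by the positivity test familiar from Bochner's theorem. For a finite sum $Q=\sum b_w[w]$ put $Q_n=\sum b_w\pi_n(w)$. Then $\E|Q_n|^2=\E|Q|^2$ for large $n$, and
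$$\E(f_n|Q_n|^2)=\sum_{v,w}b_w\overline{b_v}\,\hat f_n(\pi_n(v-w))\longrightarrow\E(f|Q|^2).$$
If a real affine function $\ell:\C\to\mathbb{R}$ is non-negative on $K$, it follows that
$$\E(\ell(f)|Q|^2)=\lim\E(\ell(f_n)|Q_n|^2)\geq0.$$
Trigonometric polynomials are dense in $L^4(A)$, so we may let $Q$ tend in $L^4$ to the indicator of $\{\ell(f)<0\}$. We obtain $\ell(f)\geq0$ almost everywhere. Since $K$ is an intersection of countably many closed half-planes, $f$ takes its values in $K$ after a change on a null set.
\end{proof}

\section{Proof of theorem \ref{minim}}

No form $L_i$ is zero. Otherwise $g_i=1_{\{0\}}$ and $g_j=1$ for $j\neq i$ would have density $1$ on $\Z_p$, although $\|g_i\|_{U_2}\to0$. Consequently, if $\hat A$ is torsion-free, then only the trivial character annihilates $L_i(A^r)$, and so $L_i(A^r)=A$. Thus (\ref{lone}) holds with $N=1$ on such groups, as it does on $\Z_p$ for large $p$.

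We first show that the value $\rho(\delta,\cL)$ occurs. Choose sets $X_p\subseteq\Z_p$ attaining $\rho(\delta,p,\cL)$. Deleting elements does not increase the density of $\cL$, so we may assume that $|X_p|=\lceil\delta p\rceil$. Take primes $p_n\to\infty$ such that $f_n=1_{X_{p_n}}$ satisfies $t(\cL,f_n)\to\rho(\delta,\cL)$. Pass to a subsequence with the limit $f:A\to[0,1]$ constructed in the proof of theorem \ref{comp}. Then $\E(f)=c([0])=\lim\E(f_n)=\delta$. The group $\hat A=W/R$ is torsion-free, because $\pi_n(qw)=1$ implies $\pi_n(w)=1$ when $p_n>q\geq1$. Corollary \ref{outside} gives $t(\cL,f)=\rho(\delta,\cL)$.

Now let $f:A\to[0,1]$ be any function with mean $\delta$ on a group with torsion-free dual. It remains to prove that
\begin{equation}\label{upper}
\limsup_{p\to\infty}\rho(\delta,p,\cL)\leq t(\cL,f).
\end{equation}
Fix $\eta>0$ and a finite sum $P=\sum_{\chi\in S}\hat f(\chi)\chi$ with $\|f-P\|_2\leq\eta$. Identify the group generated by $S$ with $\Z^s$, and send $v\in\Z^s$ to the character $x\mapsto e^{2\pi i\,n_p(v)x/p}$ of $\Z_p$, where
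$$n_p(v)=\sum_{j=1}^s v_j\lfloor\log p\rfloor^{j-1}.$$
For fixed $v\neq0$ we have $0<|n_p(v)|<p$ when $p$ is large. These homomorphisms therefore produce copies $P_p$ of $P$. Let $\tau:\C\to[0,1]$ be the nearest point map, and put $u=\tau\circ P$ and $u_p=\tau\circ P_p$. As before $\|f-u\|_2\leq2\eta$, so lemma \ref{copy} and (\ref{lone}) give
$$\E(u_p)\geq\delta-2\eta-o(1),\qquad t(\cL,u_p)\leq t(\cL,f)+2k\eta+o(1).$$

We turn $u_p$ into a set by the standard random rounding (see \cite[Section 4]{CS1}). Put each $x\in\Z_p$ into $X$ independently with probability $u_p(x)$, and let $h=1_X-u_p$. The product $h(x)h(x+y)h(x+z)h(x+y+z)$ has expectation $0$ unless one of $y,z,y+z$ is $0$. Hence some choice of $X$ satisfies $\|\hat h\|_\infty^4\leq\|h\|_{U_2}^4\leq3/p$. For this choice $|X|/p=\E(u_p)+o(1)$, and $t(\cL,1_X)=t(\cL,u_p)+o(1)$ by lemma \ref{modulus}. Adding at most $(2\eta+o(1))p$ elements makes the size of $X$ at least $\delta p$. Another application of (\ref{lone}) gives $\rho(\delta,p,\cL)\leq t(\cL,f)+4k\eta+o(1)$. This proves (\ref{upper}) and the theorem.\qed

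\section{Graph limits and concluding remarks}

For a finite simple graph $H$ let $\cL_H$ consist of the forms $x_i+x_j$, one for each edge. Then $t(\cL_H,f)$ is the density of $H$ in the kernel $f(x+y)$. Fixing all variables but the two ends of an edge, and using $|\E(g(x+y)\alpha(x)\beta(y))|\leq\|\hat g\|_\infty\|\alpha\|_2\|\beta\|_2$, we see that $\cL_H$ has true complexity at most $1$ in the class of all compact abelian groups. So theorems \ref{comp} and \ref{cont} also give the graph theoretic application in \cite{Sz}: if all graph densities converge along kernels $f_n(x+y)$ with values in a compact convex set $K$, then the limits are the densities in a $K$-valued kernel of the same form.

These configurations also show why the proof has to use pointwise bounds. On $\Z_2^n$ the functions $f_n=2^{n/2}1_{\{0\}}$ have $L^2$ norm $1$ and converge to $0$ in $d$, but $t(\cL_H,f_n)=2^n$ when $H$ is the complete graph on five vertices.

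The index condition in corollary \ref{outside} holds automatically when $\hat A$ is generated by the support of $\hat f$. Indeed, let $B\in\cA$ and $B'=L_i(B^r)$. The system with $g_i=1_{B'}$ and all other functions equal to $1$ has density $1$, while $\|1_{B'}\|_{U_2}^4=[B:B']^{-3}$. So these indices are bounded by some $N$ throughout $\cA$. The index equals the number of characters $\chi$ with $\chi^{\lambda_{ij}}=1$ for all $j$. If $A$ had $N+1$ such characters, we could write them as words in the support of $\hat f$, and an $\epsilon$-isomorphism with small $\epsilon$ would produce $N+1$ such characters of some $A_n$, which is impossible.

Finally, applying (\ref{upper}) to a minimizer shows that $\rho(\delta,p,\cL)$ converges along the primes. This recovers Croot's theorem \cite{C} for $3$-term progressions and the complexity $1$ case of the convergence theorem of Candela and Sisask \cite{CS2}.

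\begin{thebibliography}{99}

\bibitem{CS1} P. Candela, O. Sisask, {\it On the asymptotic maximal density of a set avoiding solutions to linear equations modulo a prime}, Acta Math. Hungar. 132 (2011), 223--243. arXiv:1109.2934.

\bibitem{CS2} P. Candela, O. Sisask, {\it Convergence results for systems of linear forms on cyclic groups and periodic nilsequences}, SIAM J. Discrete Math. 28 (2014), 786--810.

\bibitem{CSz} P. Candela, B. Szegedy, {\it A continuous model for systems of complexity 2 on simple abelian groups}, arXiv:1509.04485.

\bibitem{C} E. Croot, {\it The minimal number of three-term arithmetic progressions modulo a prime converges to a limit}, Canad. Math. Bull. 51 (2008), 47--56.

\bibitem{G} W. T. Gowers, {\it Decompositions, approximate structure, transference, and the Hahn--Banach theorem}, Bull. Lond. Math. Soc. 42 (2010), 573--606. arXiv:0811.3103.

\bibitem{GW} W. T. Gowers, J. Wolf, {\it The true complexity of a system of linear equations}, Proc. Lond. Math. Soc. (3) 100 (2010), 155--176.

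\bibitem{GT} B. Green, T. Tao, {\it The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. (2) 167 (2008), 481--547.

\bibitem{LSz} L. Lov\'asz, B. Szegedy, {\it Limits of dense graph sequences}, J. Combin. Theory Ser. B 96 (2006), 933--957.

\bibitem{S} O. Sisask, {\it Combinatorial properties of large subsets of abelian groups}, Ph.D. thesis, University of Bristol, 2009.

\bibitem{Sz} B. Szegedy, {\it Limits of functions on groups}, Trans. Amer. Math. Soc. 370 (2018), 8135--8153. arXiv:1502.07861.

\bibitem{T} T. Tao, {\it Additive limits}, post on the blog What's new, 2014.

\end{thebibliography}

\end{document}
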